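# Sharp limit theorems for additive functionals of Gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a locally nondeterministic Gaussian process in $\mathbb R^d$ of index $H<1/d$. We determine all stable limits of $\int_0^t g_n(X_u)\,du$ when the distributions $g_n$ are bounded in the critical Sobolev space of order $-1/(2H)$. As a consequence, the central limit theorem of Hong, Liu and Xu holds for an integrable test function if and only if its variance constant is finite. We also find the whole domain of attraction of their limit and prove the heavy-tailed extension they predicted. Self-similarity, strong local nondeterminism and their decorrelation hypothesis are not needed.

## 1. Introduction

Let $L_t(\lambda)$ be the local time of $X$. For $f\in L^1(\mathbb R^d)$ put
$$F_n(t)=n^{\frac{1+Hd}2}\Big(\int_0^t f\big(n^H(X_u-\lambda)\big)\,du-n^{-Hd}L_t(\lambda)\int f\Big).$$

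**Known results.** The limit of $F_n$ for Brownian motion goes back to Papanicolaou, Stroock and Varadhan [11]. For fractional Brownian motion with $\int f=0$ and $\lambda=0$, it was found by Hu, Nualart and Xu [7] when $H>1/(d+1)$, and by Nualart and Xu [10] when $H>1/(d+2)$. Jaramillo, Nourdin, Nualart and Peccati [8] treated $d=1$ and all $H$, under moment conditions on $f$.

Hong, Liu and Xu [5] consider self-similar Gaussian processes with i.i.d. components. They assume strong local nondeterminism, a variance condition (A) with a constant $\sigma$, and a decorrelation condition (B). Suppose that $f\in L^2$ and $\int|f||x|^\beta<\infty$ for some $\beta\in(0,2]$, with $\int xf=0$ if $\beta>1$. Their main theorem states that, for $H>1/(2\beta+d)$,
$$F_n\Rightarrow\sqrt{C_{H,d,f}}\;W(L(\lambda)),\qquad C_{H,d,f}=\frac2{(2\pi)^d}\int_0^\infty\!\!\int|\hat f(\xi)-\hat f(0)|^2e^{-\sigma|\xi|^2u^{2H}/2}\,d\xi\,du,\tag{1}$$
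where $W$ is a Brownian motion independent of $X$.

They treat $H\le1/(2\beta+d)$ for $\beta\in\{1,2\}$. In Remark 1.5 of the arXiv version they predict analogues for other $\beta$ and for symmetric densities in a stable domain of attraction. To my knowledge, the symmetric stable density on the line was later treated by Liu [9]. For the same class of processes, Hong [4] covers Schwartz functions with any number of vanishing moments, and their derivatives. All these results give sufficient conditions.

**New results.**

1. For every $f\in L^1$, the sequence $(F_n)$ is tight **if and only if** $C_{H,d,f}<\infty$, and then (1) holds (Theorem 2(a)).
2. We characterise the $f$ for which some normalisation gives the stable limit $W(L(\lambda))$ (Theorem 2(b)).
3. Both results follow from a classification of limits for sequences of test distributions with no scaling structure (Theorem 1).
4. We prove the prediction of [5] in every dimension (Theorem 3). We also expand the functional up to its mixed Gaussian term for every $H<1/d$ (Corollary 4).

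All convergence is stable and functional, and holds for a larger class of processes than in [4, 5].

## 2. Statements

Fix $0<H<1/d$ and set
$$s=\frac1{2H},\qquad \alpha=s-\frac d2>0 .$$
Thus $H>1/(2\beta+d)$ means $\beta>\alpha$.

Throughout, $X$ is a continuous centred Gaussian process in $\mathbb R^d$ with $X_0=0$ that satisfies two conditions.

**(LND)** For all $m$ and $T$ there is $\kappa>0$ such that, for $0=t_0<\dots<t_m\le T$ and $\xi_j\in\mathbb R^d$,
$$\operatorname{Var}\sum_j\xi_j\cdot(X_{t_j}-X_{t_{j-1}})\ge\kappa\sum_j|\xi_j|^2(t_j-t_{j-1})^{2H}.$$

**(V)** There is a function $\sigma$ such that $h^{-2H}\operatorname{Cov}(X_{t+h}-X_t)\to\sigma(t)I_d$ as $h\downarrow0$, uniformly on compact subsets of $(0,\infty)$.

The processes of [5] satisfy (LND) by [5, Lemma 2.1]. They satisfy (V) with constant $\sigma$, by self-similarity and (A). Our class is also closed under adding an independent continuous centred Gaussian process that starts at $0$ and has $L^2$ increments $o(h^H)$ locally uniformly. So it contains, for example, mixed fractional Brownian motions.

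The function $\sigma$ is continuous, and (LND) bounds it below on each $(0,T]$. Hence
$$\theta(t)=\int_{\mathbb R}e^{-\sigma(t)|v|^{2H}/2}\,dv=2^{1+s}\Gamma(1+s)\,\sigma(t)^{-s}$$
is positive, continuous and bounded on each $(0,T]$.

**Notation.** We write $\hat g(\xi)=\int e^{-i\xi\cdot x}g(x)dx$, $\bar d\xi=(2\pi)^{-d}d\xi$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\Lambda=(1-\Delta)^{1/2}$. The symbol $\|\cdot\|$ denotes an $L^2$ norm, taken with $\bar d\xi$ in frequency variables. The real Sobolev spaces $\mathcal H^{\pm s}$ have norms $\|g\|_{\pm s}=\|\Lambda^{\pm s}g\|$.

Fix $\chi\in C_c^\infty(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$, and let $\chi_R=\chi(\cdot/R)$. *Stable convergence* means convergence in law in $C[0,\infty)$ under $\mathbb P(\cdot\mid E)$, for every $X$-measurable event $E$ of positive probability.

### General sequences

In Section 3 we define $A^g_t=\int_0^tg(X_u)du$ for every $g\in\mathcal H^{-s}_{\rm loc}$. This space contains all Radon measures, since $2s>d$, and $A^{\delta_\lambda}=L(\lambda)$. In the same way we define
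$$V^\nu_t=\int_0^t\theta(u)\,\nu(X_u)\,du .$$

Let $\nu$ be a nonnegative Radon measure. We write $g_n\rightsquigarrow(g,\nu)$ if, for every real $\varphi\in C_c^\infty$,
$$\varphi g_n\to\varphi g\ \text{ weakly in }\mathcal H^{-s},\qquad\|\varphi(g_n-g)\|_{-s}^2\to\int\varphi^2d\nu .$$
So $\nu$ is a defect measure, as in [3, 12]. Every bounded sequence in $\mathcal H^{-s}_{\rm loc}$ has a subsequence that converges in this sense (Lemma 5).

Call a family of distributions *moderate* if $\|\chi_Rg\|_{-s}\le CR^N$ for all its members and all $R\ge1$, with fixed $C$ and $N$. Bounded subsets of $\mathcal H^{-s}$ are moderate.

**Theorem 1.**

(a) If $g_n\rightsquigarrow(g,\nu)$, then $A^{g_n}\to A^g+W(V^\nu)$ stably.

(b) Conversely, if $(g_n)$ is moderate and $A^{g_n}$ converges stably, then $g_n\rightsquigarrow(g,\nu)$ for some pair $(g,\nu)$.

(c) Suppose that $\sum_pc_pg_n^p\rightsquigarrow\big(\sum_pc_pg^p,\sum_{p,q}c_pc_q\nu^{pq}\big)$ for all $c\in\mathbb R^N$, where $\nu^{pq}=\nu^{qp}$. Then $(A^{g_n^p}-A^{g^p})_{p\le N}$ converges stably. Given $X$, the limit is centred Gaussian with covariances $V^{\nu^{pq}}_{t\wedge u}$.

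For example, $n^s\cos(nx_1)\rightsquigarrow(0,\frac12dx)$. This sequence tends to $0$ in $\mathcal H^{-s'}_{\rm loc}$ for every $s'>s$. So $g\mapsto A^g$ is not continuous for any weaker Sobolev norm.

### Rescaled test functions

Fix $\lambda\in\mathbb R^d$ and a nonzero $\mu\in\mathcal H^{-s}$. Set
$$\mu_\varepsilon=\varepsilon^{-d}\mu\big((\cdot-\lambda)/\varepsilon\big),\qquad Z^\varepsilon=\varepsilon^{-\alpha}A^{\mu_\varepsilon},\qquad U=V^{\delta_\lambda},\qquad\varepsilon_n=n^{-H}.$$
With $|\varphi|_s=\|(-\Delta)^{s/2}\varphi\|$, define for an open ball $B$
$$\|g\|_B=\sup\{\langle g,\varphi\rangle:\varphi\in C_c^\infty(B),\ |\varphi|_s\le1\}.$$
The energy of $\mu$ and its truncated energy norm are
$$\mathcal E(\mu)=\int|\hat\mu(\xi)|^2|\xi|^{-2s}\,\bar d\xi,\qquad M(r)=\|\mu\|_{B(0,r)} .$$

**Theorem 2.**

(a) The sequence $(Z^{\varepsilon_n})$ is tight in $C[0,\infty)$ if and only if $\mathcal E(\mu)<\infty$. In that case $Z^\varepsilon\to\sqrt{\mathcal E(\mu)}\,W(U)$ stably as $\varepsilon\downarrow0$.

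(b) There exist $N_n>0$ with $Z^{\varepsilon_n}/N_n\to W(U)$ stably if and only if $M$ is slowly varying at infinity. In that case $Z^\varepsilon/M(1/\varepsilon)\to W(U)$ stably as $\varepsilon\downarrow0$.

For $\mu=f-(\int f)\delta_0$ we have $Z^{\varepsilon_n}=F_n$. If $\sigma$ is constant, then $U=\theta L(\lambda)$ and $\theta\,\mathcal E(\mu)=C_{H,d,f}$. So part (a) is the optimal form of (1).

No moment of $f$ is needed. For instance, $f(x)=\cos(x_1)\langle x\rangle^{-d}\log^{-2}(2+|x|^2)$ has no absolute moment of positive order. Its Fourier transform is even and smooth near $0$, so (1) holds whenever $\alpha<2$.

**Theorem 3.** Let $\mu\in\mathcal H^{-s}$ satisfy
$$\hat\mu(r\omega)=r^\beta\ell(r)\big(\psi(\omega)+o(1)\big)\qquad(r\downarrow0),\tag{2}$$
uniformly in $|\omega|=1$. Here $\beta\ge0$, $\psi$ is continuous, and $\ell$ is positive, continuous and slowly varying at $0$. Put
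$$J(\varepsilon)=\int_\varepsilon^1\ell(r)^2\frac{dr}r,\qquad D=(2\pi)^{-d}\int_{S^{d-1}}|\psi|^2 .$$

(i) If $\beta>\alpha$, or if $\beta=\alpha$ and $J(0)<\infty$, then $\mathcal E(\mu)<\infty$ and Theorem 2(a) applies.

(ii) If $\beta=\alpha$ and $J(0)=\infty$, then $Z^\varepsilon/\sqrt{J(\varepsilon)}\to\sqrt D\,W(U)$ stably.

(iii) If $\beta<\alpha$, then $\varepsilon^{-\beta}\ell(\varepsilon)^{-1}A^{\mu_\varepsilon}\to A^g$ in $L^p(\Omega;C[0,T])$ for all $p,T<\infty$, where $\hat g(\xi)=e^{-i\lambda\cdot\xi}|\xi|^\beta\psi(\xi/|\xi|)$.

The limit in (iii) is a derivative of order $\beta$ of the local time; compare [6].

Theorem 3 proves the prediction of [5]. Let $f$ be a symmetric law attracted to a $\beta$-stable law with characteristic function $e^{\psi}$. Its norming constants $a_n$ vary regularly with index $1/\beta$, and $n(\hat f(\xi/a_n)-1)\to\psi(\xi)$ locally uniformly. Hence $\mu=f-\delta_0$ satisfies (2), with $a_n^{-\beta}\ell(1/a_n)\sim1/n$.

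For a multi-index $k$ with $|k|<\alpha$, let $L^{(k)}(\lambda)=(-1)^{|k|}A^{\partial^k\delta_\lambda}$. This is the $k$-th spatial derivative of the local time.

**Corollary 4.** Let $f$ be a finite signed measure with $\int|x|^\alpha|f|(dx)<\infty$, and let $m_k=\int x^kf(dx)$. Put $\mu=f-\sum_{|k|<\alpha}(-1)^{|k|}m_k\,\partial^k\delta_0/k!$. Then
$$A^{f_\varepsilon}=\sum_{|k|<\alpha}\varepsilon^{|k|}\frac{m_k}{k!}L^{(k)}(\lambda)+\varepsilon^\alpha Z^\varepsilon .$$
If $\alpha\notin\mathbb N$, then $\mathcal E(\mu)<\infty$ and $Z^\varepsilon\to\sqrt{\mathcal E(\mu)}\,W(U)$ stably. If $\alpha\in\mathbb N$, then $Z^\varepsilon/\sqrt{\log(1/\varepsilon)}\to\sqrt D\,W(U)$ stably, where $D$ is computed from $\psi(\omega)=\int(-ix\cdot\omega)^\alpha f(dx)/\alpha!$.

We use the method of moments, and the idea that consecutive times pair off comes from [7, 10]. A Hilbert–Schmidt estimate replaces the chaining argument of [5, 10], and it requires no smoothness of $\hat f$.

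## 3. Construction of the functionals

Fix $T$ and a finite real linear combination $Y$ of coordinates of $X$. Constants may depend on $X$, $T$, $Y$ and $m$. For bounded Borel functions $a_1,\dots,a_m$ on $[0,T]$ and $g_1,\dots,g_m\in\mathcal H^{-s}$, define
$$\Phi_a(\xi)=\int_{0<t_1<\dots<t_m<T}\prod_ja_j(t_j)\;\mathbb E\exp\Big(iY+i\sum_j\xi_j\cdot(X_{t_j}-X_{t_{j-1}})\Big)\,dt,$$
$$I(g_1,a_1;\dots;g_m,a_m)=\int\Phi_a(\xi)\prod_{j=1}^m\hat g_j(\xi_j-\xi_{j+1})\,\bar d\xi_1\cdots\bar d\xi_m,$$
where $t_0=0$ and $\xi_{m+1}=0$.

Since $\operatorname{Var}(Y+G)\ge\frac12\operatorname{Var}G-\operatorname{Var}Y$ for any $G$, (LND) bounds the expectation in $\Phi_a$ by
$$C\exp\Big(-c\sum_j|\xi_j|^2(t_j-t_{j-1})^{2H}\Big).\tag{3}$$
Suppose that all the $a_j$ vanish outside one interval of length $\tau\le T$. Put
$$w(\xi)=(\tau^{-2H}+|\xi|^2)^{-s/2},\qquad\text{so that }\|w\|=C\tau^{(1-Hd)/2}.$$
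We have $\int_0^\tau e^{-c|\xi|^2u^{2H}}du\le C\min(\tau,|\xi|^{-2s})\le Cw(\xi)^2$. Therefore
$$|\Phi_a(\xi)|\le C\prod_j\|a_j\|_\infty\,w(\xi_j)^2.\tag{4}$$

Consider the kernel $K_g(\xi,\eta)=w(\xi)|\hat g(\xi-\eta)|w(\eta)$. One of $|\xi|,|\eta|$ is at least $|\xi-\eta|/2$, so
$$w(\xi)w(\eta)\le2^sw(\xi-\eta)\big(w(\xi)+w(\eta)\big).$$
Hence, for every $R\ge0$,
$$\|K_g1_{\{|\xi|,|\eta|\ge R\}}\|\le2^{s+1}\|w1_{\{|\xi|\ge R\}}\|\,\|w\hat g\|.\tag{5}$$
Also $\|w\hat g\|\le C\|g\|_{-s}$. The $L^2$ norm of a kernel bounds its operator norm, so
$$\int\prod_jw(\xi_j)^2|\hat g_j(\xi_j-\xi_{j+1})|\,\bar d\xi=\big\langle w,K_{g_1}\cdots K_{g_{m-1}}(w|\hat g_m|)\big\rangle\le\|w\|\prod_{j<m}\|K_{g_j}\|\cdot\|w\hat g_m\|.\tag{6}$$
Thus $I$ converges absolutely, and
$$|I|\le C\tau^{m(1-Hd)/2}\prod_j\|a_j\|_\infty\|g_j\|_{-s}.\tag{7}$$

For Schwartz $g$ let $A^g(a)=\int_0^Ta(t)g(X_t)dt$. Fourier inversion and summation by parts give, for finite sums,
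$$\mathbb E\Big[e^{iY}\Big(\sum_pA^{g^p}(a_p)\Big)^m\Big]=m!\sum_{p_1,\dots,p_m}I(g^{p_1},a_{p_1};\dots;g^{p_m},a_{p_m}).\tag{8}$$
Taking $Y=0$ and $m$ even yields
$$\|A^g(a1_{[u,t]})\|_{L^m(\Omega)}\le C(t-u)^{(1-Hd)/2}\|a\|_\infty\|g\|_{-s}.\tag{9}$$
Related estimates above the critical regularity are familiar from [2].

By (9) and Kolmogorov's criterion, $g\mapsto(A^g(a1_{[0,t]}))_{t\le T}$ extends to a bounded linear map from $\mathcal H^{-s}$ to $L^p(\Omega;C[0,T])$, for each $p<\infty$. Bounded sets are mapped to tight families. Both (8) and (9) extend to $\mathcal H^{-s}$ by continuity, using (7). We set
$$A_t^g=A^g(1_{[0,t]}),\qquad V_t^\nu=A^\nu(\theta1_{[0,t]}).$$

Approximation by smooth functions gives the following properties.

- For $g\in L^1$, $A^g$ is the ordinary integral. Indeed, $X_t$ has a density bounded by $Ct^{-Hd}$, so both objects depend continuously on $g\in L^1$.
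- $A^{\delta_\lambda}$ is the local time, and $A^\nu(a)\ge0$ when $\nu\ge0$ and $a\ge0$.
- If $g$ vanishes on $B(0,R)$, then $A^g(a)=0$ a.s. on $\Omega_R=\{\sup_{[0,T]}|X|<R\}$.

By the last property we may define $A^g=A^{\chi_Rg}$ on $\Omega_R$ for any $g\in\mathcal H^{-s}_{\rm loc}$.

## 4. Proof of Theorem 1

### Defect measures

**Lemma 5.** If $h_n\to0$ weakly in $L^2$ and $\varphi\in C_c^\infty$, then
$$\|\Lambda^{\mp s}(\varphi\Lambda^{\pm s}h_n)-\varphi h_n\|\to0.\tag{10}$$
Every bounded sequence in $\mathcal H^{-s}_{\rm loc}$ has a subsequence with $g_n\rightsquigarrow(g,\nu)$.

*Proof.* The operator $\Lambda^{-s}\varphi\Lambda^s-\varphi$ has Fourier kernel $\hat\varphi(\xi-\eta)(\langle\eta\rangle^s\langle\xi\rangle^{-s}-1)$. By the mean value theorem and Peetre's inequality, this is bounded by $\langle\xi\rangle^{-1}k(\xi-\eta)$ for some $k\in L^1\cap L^2$. The part with $|\xi|\le R$ is Hilbert–Schmidt, and the rest has operator norm $O(1/R)$. So the operator and its adjoint are compact, which gives (10).

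For the second claim, extract a local weak limit $g$ and subtract it. Extract further so that $|\Lambda^{-s}(\chi_Rg_n)|^2dx$ converges vaguely to some $\nu_R$, for each $R\in\mathbb N$. By (10), $\|\varphi g_n\|_{-s}^2\to\int\varphi^2d\nu_R$ for $\varphi\in C_c^\infty(B(0,R))$. The restrictions of $\nu_R$ to $B(0,R)$ are therefore consistent, and they define $\nu$. ∎

### Short increments decorrelate on average

The next lemma replaces hypothesis (B) of [5].

**Lemma 6.** Let $h_n\to0$ be positive, let $\omega_n$ be unit vectors, and put $D_n(t)=h_n^{-H}\omega_n\cdot(X_{t+h_n}-X_t)$. For $0<\delta<T$,
$$\sup_{\mathbb EG^2\le1}\int_\delta^T|\mathbb E[GD_n(t)]|^2dt\to0 .$$

*Proof.* Fix $N$. By (V) and polarisation, the covariance matrix of $(D_n(t+jh_n))_{0\le j<N}$ converges uniformly on $[\delta,T]$ to $\sigma(t)(\rho(j-l))_{j,l}$, where
$$\rho(j)=\tfrac12\big(|j+1|^{2H}+|j-1|^{2H}-2|j|^{2H}\big).$$
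If $\mathbb EG^2\le1$, then $\sum_{j<N}|\mathbb E[GD_n(t+jh_n)]|^2$ is at most the operator norm of that matrix. This norm is at most $C\sum_{|j|<N}|\rho(j)|+o(1)$.

Integrate over $[\delta,T]$. Each of the $N$ resulting integrals differs from the one in the statement by $O(Nh_n)$, uniformly in $G$. So the upper limit in question is at most $CN^{-1}\sum_{|j|<N}|\rho(j)|$. This tends to $0$ as $N\to\infty$, because $\rho(j)\to0$ when $H<1$. ∎

**Lemma 7.** Let $a_1,\dots,a_{2k}$ be step functions and put $b_j=\frac12\theta a_{2j-1}a_{2j}$. For fixed $\eta_1,\dots,\eta_k$, as $\min_j|\zeta_j|\to\infty$,
$$\Phi_a(\eta_1,\zeta_1,\dots,\eta_k,\zeta_k)\prod_j\langle\zeta_j\rangle^{2s}\to\Phi_b(\eta_1,\dots,\eta_k).$$

*Proof.* We argue along a sequence of $\zeta$'s, and may replace $\langle\zeta_j\rangle$ by $|\zeta_j|$. Substitute
$$t_{2j-1}=r_j,\qquad t_{2j}=r_j+h_j,\qquad h_j=v_j|\zeta_j|^{-2s}.$$
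The Jacobian cancels $\prod|\zeta_j|^{2s}$. By (3), the new integrand on $\{0<r_1<\dots<r_k<T\}\times(0,\infty)^k$ is bounded by $C\exp(-c\sum v_j^{2H})$. So it suffices to find its limit in measure in $r$, for each fixed $v$.

Put $r_0=0$ and $r_{k+1}=T$. For almost every $r$, eventually $r_j+h_j<r_{j+1}$ and $a_{2j}(r_j+h_j)=a_{2j}(r_j)$. Up to an error that tends to $0$ in $L^2(\Omega)$, the Gaussian variable in the exponent is $G(r)+\sum_jD^j(r_j)$, where
$$G(r)=Y+\sum_j\eta_j\cdot(X_{r_j}-X_{r_{j-1}}),\qquad D^j(t)=\zeta_j\cdot(X_{t+h_j}-X_t).$$
Since $|\zeta_j|=v_j^Hh_j^{-H}$, condition (V) gives $\operatorname{Var}D^j(r_j)\to\sigma(r_j)v_j^{2H}$.

The cross covariances tend to $0$ in $L^2([\delta,T]^k)$, for every $\delta>0$. For $\mathbb E[D^j(r_j)D^l(r_l)]$ with $j\ne l$, fix $r_l$ and apply Lemma 6 in $r_j$. For $\mathbb E[D^j(r_j)G(r)]$, note that $\{G(r):r\in[0,T]^k\}$ is compact in $L^2(\Omega)$, and apply Lemma 6 to the points of an arbitrarily fine finite net.

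Hence the expectation converges in measure to
$$\mathbb E[e^{iG(r)}]\prod_je^{-\sigma(r_j)v_j^{2H}/2}.$$
Integration in $v_j$ gives the factor $\theta(r_j)/2$. ∎

### Pairing

**Proposition 8.** Let $g_n^1,\dots,g_n^m$ tend weakly to $0$ in $\mathcal H^{-s}$ and be supported in a fixed compact set. Suppose that there are finite signed measures $\nu^{pq}$ such that, for all $\eta,\eta'$,
$$\int\hat g_n^p(\eta-\zeta)\,\hat g_n^q(\zeta-\eta')\,\langle\zeta\rangle^{-2s}\,\bar d\zeta\to\hat\nu^{pq}(\eta-\eta').\tag{11}$$
Let $a_j$ be step functions and $I_n=I(g_n^1,a_1;\dots;g_n^m,a_m)$. If $m$ is odd, then $I_n\to0$. If $m=2k$, then
$$I_n\to I(\nu^{12},b_1;\dots;\nu^{2k-1,2k},b_k),$$
with $b_j$ as in Lemma 7.

*Proof.* Weak convergence and the common compact support imply that $\hat g_n^p\to0$ pointwise and locally boundedly, hence in $L^2_{\rm loc}$.

Take $\tau=T$ and fix $R$. Call a frequency *low* if its modulus is at most $R$, and *high* otherwise. We estimate the contribution of four regions by inserting an indicator into one factor of (6).

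- The region where $\xi_1$ is high contributes at most $C\|w1_{\{|\xi|>R\}}\|$.
- A region where $\xi_j$ and $\xi_{j+1}$ are both high obeys the same bound, by (5).
- A region where $\xi_j$ and $\xi_{j+1}$ are both low contributes at most $C_R\|\hat g_n^j1_{\{|\xi|\le2R\}}\|$.
- The region where $\xi_m$ is low contributes at most $C\|\hat g_n^m1_{\{|\xi|\le R\}}\|$.

All these bounds vanish when $n\to\infty$ and then $R\to\infty$. Outside these regions the frequencies alternate, starting low and ending high. This is impossible for odd $m$, which settles that case.

For $m=2k$ write $\xi=(\eta_1,\zeta_1,\dots,\eta_k,\zeta_k)$ and $\eta_{k+1}=0$. The remaining part of $I_n$ is
$$\int_{\max|\eta_j|\le R}\Big[\int\Psi(\eta,\zeta)\prod_j\pi_{n,j}(d\zeta_j)\Big]\bar d\eta,$$
where
$$\Psi=1_{\{\min|\zeta_j|>R\}}\,\Phi_a\prod_j\langle\zeta_j\rangle^{2s},\qquad\pi_{n,j}(d\zeta)=\hat g_n^{2j-1}(\eta_j-\zeta)\,\hat g_n^{2j}(\zeta-\eta_{j+1})\langle\zeta\rangle^{-2s}\,\bar d\zeta .$$

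By Cauchy–Schwarz, the complex measures $\pi_{n,j}$ have total variation at most $C_R$, and their variation on any bounded set tends to $0$. Their total masses converge by (11). The function $\Psi$ is bounded by (4), and by Lemma 7 it tends to $\Phi_b(\eta)$ as $\min|\zeta_j|\to\infty$. So the bracket converges boundedly to
$$\Phi_b(\eta)\prod_j\hat\nu^{2j-1,2j}(\eta_j-\eta_{j+1}).$$
This function is integrable on $\mathbb R^{dk}$ by (4). Let $n\to\infty$ and then $R\to\infty$. ∎

### Proof of (a) and (c)

Part (a) is the case $N=1$ of (c), because an $X$-measurable process may be added to a stably convergent sequence.

Subtract the weak limits, so that $g^p=0$, and fix $T$. Replacing $g_n^p$ by $\chi_Rg_n^p$ and $\nu^{pq}$ by $\chi_R^2\nu^{pq}$ changes nothing on $\Omega_R$, and $\mathbb P(\Omega_R)\to1$. So we may assume that all supports lie in one compact set.

By (10), the bilinear form
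$$(\varphi,\varphi')\mapsto\int\Lambda^{-s}(\varphi g_n^p)\,\Lambda^{-s}(\varphi'g_n^q)\,dx$$
on $C_c^\infty$ is symmetric up to $o(1)$. By polarisation it therefore tends to $\int\varphi\varphi'\,d\nu^{pq}$. This extends bilinearly to complex test functions. Taking $\varphi=e^{-i\eta\cdot x}$ and $\varphi'=e^{i\eta'\cdot x}$ near the supports gives (11).

For real step functions $a_p$, put
$$S_n=\sum_pA^{g_n^p}(a_p),\qquad\Sigma=\sum_{p,q}A^{\nu^{pq}}(\theta a_pa_q)\ge0 .$$
Let $\mathcal N$ be a standard normal variable independent of $X$. Apply (8), then Proposition 8, and then (8) to $\Sigma$. This gives
$$\mathbb E[e^{iY}S_n^{2k+1}]\to0,\qquad\mathbb E[e^{iY}S_n^{2k}]\to\frac{(2k)!}{2^kk!}\,\mathbb E[e^{iY}\Sigma^k].$$
The variables $e^{iY}$ span a dense subspace of the $X$-measurable variables in $L^2(\Omega)$, and $S_n^m$ is bounded in $L^2(\Omega)$ by (9). Hence, for every $X$-measurable event $E$ and every $m$,
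$$\mathbb E[1_ES_n^m]\to\mathbb E[1_E(\sqrt\Sigma\,\mathcal N)^m].$$

If $E\subset\{\Sigma\le K\}$, the limiting law is sub-Gaussian, so it is determined by its moments. Thus $S_n\Rightarrow\sqrt\Sigma\,\mathcal N$ under $\mathbb P(\cdot\mid E)$. Letting $K\to\infty$ removes the restriction on $E$.

The Cramér–Wold device now gives the finite-dimensional distributions, and (9) gives tightness. ∎

### Proof of (b)

**Lemma 9.** Let $g$ be moderate, and let $a$ be bounded, continuous and positive on $(0,T]$. If $A^g(a1_{[0,t]})=0$ a.s. for all $t\le T$, then $g=0$.

*Proof.* A dyadic partition of unity shows that $g$ is a tempered distribution. Take $Y=-\eta\cdot X_T$, and let $p_t$ be the density of the complex measure $\mathbb E[e^{iY};X_t\in dx]$. The covariance of $X_t$ is nondegenerate for $t>0$, so $t\mapsto p_t$ is continuous from $(0,T]$ into the Schwartz space. For $0<u<T$, approximation of $\chi_Rg$ by Schwartz functions gives
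$$\mathbb E\big[e^{iY}A^{\chi_Rg}(a1_{[u,T]})\big]=\int_u^Ta(t)\langle g,\chi_Rp_t\rangle\,dt .$$
The random variable on the left vanishes on $\Omega_R$. By (9), the left side is therefore $O(R^N\mathbb P(\Omega_R^c)^{1/2})$, which tends to $0$ by Fernique's theorem.

Thus $\int_u^Ta(t)\langle g,p_t\rangle dt=0$ for all $u$, and so $\langle g,p_T\rangle=0$. But $p_T(x)=e^{-i\eta\cdot x}q(x)$, where $q>0$ is the density of $X_T$. Since $\eta$ is arbitrary, $qg=0$, and hence $g=0$. ∎

Given $X$, the variable $A^g_t+W(V_t^\nu)$ has mean $A_t^g$ and variance $V_t^\nu$. Lemma 9, applied with $a=1$ and $a=\theta$, therefore gives:

**(U)** *A moderate pair $(g,\nu)$ is determined by the conditional law of $A^g+W(V^\nu)$ given $X$.*

Now let $(g_n)$ be as in (b). By Lemma 5, every subsequence has a further subsequence with a limit pair $(g,\nu)$. This pair is moderate, since $\|\chi_Rg\|_{-s}$ and $\nu(B(0,R))$ grow at most polynomially. By (a) and (U), all such pairs coincide. So the whole sequence converges. ∎

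## 5. Proof of Theorem 2

Let $B$ be a ball of radius $r$ and $\varphi\in C_c^\infty(B)$. Since $|\hat\varphi|^2\le Cr^d\|\varphi\|^2$, the frequencies $|\xi|\le c/r$ carry at most half of $\|\varphi\|^2$. This gives the Poincaré inequality $\|\varphi\|\le Cr^s|\varphi|_s$. By duality,
$$\|g\|_B\le C(1+r^s)\|g\|_{-s},\qquad\|g\|_B\le Cr^s\|g\|.\tag{12}$$
As $L^2$ is dense in $\mathcal H^{-s}$, it follows that
$$\|g\|_{B(\lambda,r)}\to0\quad(r\to0)\qquad\text{for every }g\in\mathcal H^{-s}_{\rm loc}.\tag{13}$$
Multiplication by $\chi_R$ is bounded on $\mathcal H^s$, uniformly in $R\ge1$. Therefore
$$\|\chi_Rg\|_{-s}\le C\|g\|_B\qquad\text{whenever }B\supset B(0,2R).\tag{14}$$

**Lemma 10.** If $g_n\rightsquigarrow(g,\nu)$, then for every open ball $B$,
$$\|g\|_B^2+\nu(B)\le\liminf\|g_n\|_B^2\le\limsup\|g_n\|_B^2\le\|g\|_B^2+\nu(\bar B).$$

*Proof.* The seminorm $\|\cdot\|_B$ is dual to a Hilbert norm. So (12) and weak convergence give $\|g_n\|_B^2=\|g\|_B^2+\|g_n-g\|_B^2+o(1)$, and we may assume $g=0$.

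For the upper bound, take $\gamma\in C_c^\infty$ equal to $1$ on $B$, and $\varphi\in C_c^\infty(B)$ with $|\varphi|_s\le1$. Then
$$\langle g_n,\varphi\rangle=\int\widehat{\gamma g_n}\,\overline{\hat\varphi}\,\bar d\xi .$$
The part with $|\xi|\le K$ tends to $0$ uniformly in $\varphi$, because $\widehat{\gamma g_n}\to0$ in $L^2_{\rm loc}$ and $\|\varphi\|\le C$. The rest is at most $(1+K^{-2})^{s/2}\|\gamma g_n\|_{-s}$. Hence $\limsup\|g_n\|_B^2\le\int\gamma^2d\nu$. Let $\gamma\downarrow1_{\bar B}$.

For the lower bound, take $\gamma\in C_c^\infty(B)$ with $0\le\gamma\le1$. Put $h_n=\Lambda^{-s}(\gamma g_n)$ and $\varphi_n=\gamma\Lambda^{-s}h_n$. By mollification, $\varphi_n$ may be used as a test function in $\|g_n\|_B$. We have $\langle g_n,\varphi_n\rangle=\|h_n\|^2$, while (10) gives
$$|\varphi_n|_s\le\|\Lambda^s\varphi_n\|\le\|h_n\|+o(1).$$
Hence $\liminf\|g_n\|_B^2\ge\lim\|h_n\|^2=\int\gamma^2d\nu$. Let $\gamma\uparrow1_B$. ∎

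The function $M$ is nondecreasing, positive for large $r$, and $O(r^s)$ at infinity by (12). Moreover
$$M(\infty)^2=\mathcal E(\mu).\tag{15}$$
Here "$\le$" is Cauchy–Schwarz. For "$\ge$", extend $|\langle\mu,\varphi\rangle|\le M(\infty)|\varphi|_s$ to $\mathcal H^s$ by density, take $\hat\varphi=\hat\mu\,|\xi|^{-2s}1_{\{1/k<|\xi|<k\}}$, and let $k\to\infty$.

For large $r$ put $g^r=r^\alpha\mu_{1/r}/M(r)$, so that $A^{g^r}=Z^{1/r}/M(r)$. Since $|\varphi(\lambda+\varepsilon\,\cdot)|_s=\varepsilon^\alpha|\varphi|_s$,
$$\|g^r\|_{B(\lambda,R)}=M(Rr)/M(r).\tag{16}$$

**Sufficiency in (a) and (b).** Suppose that $M$ is slowly varying. By (14) and (16), $g^r$ is bounded in $\mathcal H^{-s}_{\rm loc}$ as $r\to\infty$. By Lemma 10, every subsequential limit pair satisfies
$$\|g\|_B^2+\nu(B)\le1\le\|g\|_B^2+\nu(\bar B)$$
for all balls $B$ centred at $\lambda$. Shrinking $B$ and using (13) gives $\nu(\{\lambda\})\ge1$. The first inequality then forces $(g,\nu)=(0,\delta_\lambda)$.

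So $g^r\rightsquigarrow(0,\delta_\lambda)$, and Theorem 1(a) gives the convergence in (b). If $\mathcal E(\mu)<\infty$, then $M$ has a finite positive limit by (15), and the convergence in (a) follows.

**Good scales.** For large $r$ define
$$Q(r)=\sup_{R\ge1}R^{-s-1}\frac{M(Rr)}{M(r)},$$
and call $r$ *good* if $Q(r)\le2$. There are arbitrarily large good scales: choose $r\ge k$ at which $r^{-s-1}M(r)$ is at least half of its supremum over $[k,\infty)$.

Let $r_k\to\infty$ be good, and let $r_k'$ be the least number of the form $n^H$ with $r_k'\ge r_k$. Then $r_k'/r_k\to1$ and $Q(r_k')\le2(r_k'/r_k)^{s+1}$. By (14) and (16), the sequence $g^{r_k'}$ is moderate.

Pass to a subsequence with limit pair $(g,\nu)$. Since $\|g^r\|_{B(\lambda,1)}=1$, Lemma 10 shows that $(g,\nu)\ne(0,0)$. By Theorem 1(a) and (U),
$$Z^{1/r_k'}/M(r_k')\to A^g+W(V^\nu)\ \text{ stably, and the limit is not the zero process.}\tag{17}$$

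**Necessity in (a).** If $\mathcal E(\mu)=\infty$, then $M(r_k')\to\infty$. Tightness of $(Z^{\varepsilon_n})$ would make the limit in (17) zero, a contradiction.

**Necessity in (b).** Suppose that $Z^{\varepsilon_n}/N_n\to W(U)$ stably. Write $r_k'=n_k^H$ in (17), and extract further so that $N_{n_k}/M(r_k')\to c\in[0,\infty]$. Both normalisations give nonzero limits, so $0<c<\infty$. By (U), $(g,\nu)=(0,c^2\delta_\lambda)$.

Lemma 10 and (16) now give $M(Rr_k')/M(r_k')\to c$ for every $R>0$. Taking $R=1$ shows that $c=1$. By monotonicity we may replace $r_k'$ by $r_k$. The original sequence of good scales was arbitrary, so
$$M(Rr)/M(r)\to1\quad\text{for every }R>0,\text{ as }r\to\infty\text{ through good scales.}\tag{18}$$

In particular, there is $r_0$ such that $M(r)\le2M(r/2)$ for every good $r\ge r_0$. For such $r$, treating $R\le2$ and $R\ge2$ separately gives
$$Q(r/2)\le\frac{M(r)}{M(r/2)}\max\{1,2^{-s-1}Q(r)\}\le2 .$$
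So $r/2$ is good as well. Halving repeatedly from arbitrarily large good scales, we find a good scale $\tilde r$ in every interval $[r,2r]$ with $r\ge r_0$. By (18),
$$1\le\frac{M(2r)}{M(r)}\le\frac{M(2\tilde r)}{M(\tilde r/2)}\to1 .$$
Since $M$ is monotone, it is slowly varying. ∎

**Remark.** The proof shows that $\varepsilon^{-\alpha}\mu_\varepsilon\rightsquigarrow(0,\mathcal E(\mu)\delta_\lambda)$ whenever $\mathcal E(\mu)<\infty$. Since $\mathcal E$ is a quadratic form, Theorem 1(c) gives joint convergence for finitely many such $\mu$.

For example, if $\alpha<1$, then $\mathcal E(\delta_x-\delta_y)=C|x-y|^{2\alpha}$. So $\varepsilon^{-\alpha}(L_t(\lambda+\varepsilon x)-L_t(\lambda))$ converges, jointly for finitely many $x$, to a field that is Brownian in the clock $U_t$ and fractional Brownian of index $\alpha$ in $x$. For Brownian motion this limit is due to Yor [13].

## 6. Proofs of Theorem 3 and Corollary 4

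We use three standard facts about slowly varying functions [1, Theorems 1.2.1 and 1.5.6, Proposition 1.5.9a].

- *Uniform convergence:* $\ell(cr)/\ell(r)\to1$ as $r\downarrow0$, locally uniformly in $c>0$.
- *Potter's bound:* for each $\delta>0$, $\ell(r')/\ell(r)\le2\max(r'/r,r/r')^\delta$ when $r$ and $r'$ are small enough.
- $J$ is slowly varying, and $\ell(\varepsilon)^2=o(J(\varepsilon))$.

The computations below concern only distributions and commute with translations, so we write them for $\lambda=0$.

**Proof of (i).** Near $0$ we have $|\hat\mu(\xi)|\le C|\xi|^\beta\ell(|\xi|)$. This region contributes at most $C\int_0^1r^{2\beta-2\alpha-1}\ell(r)^2dr<\infty$ to the energy. The rest is finite because $\mu\in\mathcal H^{-s}$.

**Proof of (iii).** By Section 3 it suffices to show that
$$\frac{\hat\mu(\varepsilon\xi)}{\varepsilon^\beta\ell(\varepsilon)}\to|\xi|^\beta\psi(\xi/|\xi|)\qquad\text{in }L^2(\langle\xi\rangle^{-2s}d\xi).$$
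Pointwise convergence follows from (2). Fix $0<\delta<\min(\alpha-\beta,d/2)$ and a small $r_0>0$. On $|\xi|\le r_0/\varepsilon$, Potter's bound gives the majorant $C\max(|\xi|^{\beta+\delta},|\xi|^{\beta-\delta})$, which lies in that $L^2$ space. On $|\xi|>r_0/\varepsilon$, the squared norm of the left side is at most
$$\varepsilon^{2\alpha-2\beta}\ell(\varepsilon)^{-2}\int_{|\xi|>r_0}|\hat\mu|^2|\xi|^{-2s}d\xi,$$
which tends to $0$.

**Proof of (ii).** Write $J=J(\varepsilon)$ and $h_\varepsilon=\Lambda^{-s}(\varepsilon^{-\alpha}J^{-1/2}\mu_\varepsilon)$. Then
$$\hat h_\varepsilon(\xi)=\varepsilon^{-\alpha}J^{-1/2}\hat\mu(\varepsilon\xi)\langle\xi\rangle^{-s}.$$
Fix a large $R$. The mass of $|\hat h_\varepsilon|^2$ on $|\xi|\le R$ is $O(\ell(\varepsilon)^2/J)$, by Potter's bound. Its mass on $|\xi|\ge1/(R\varepsilon)$ is $O(1/J)$. Both tend to $0$.

On the annulus in between, (2) and uniform convergence give, for each fixed $\eta\in\mathbb R^d$,
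$$\hat h_\varepsilon(\xi+\eta)=J^{-1/2}\ell(\varepsilon|\xi|)\,|\xi|^{-d/2}\big(\psi(\xi/|\xi|)+o_R(1)\big).$$
Here $o_R(1)\to0$ as $R\to\infty$, uniformly in $\xi$ and $\varepsilon$. Also $J^{-1}\int_{R\varepsilon}^{1/R}\ell(r)^2dr/r\to1$ as $\varepsilon\to0$. So $h_\varepsilon$ is bounded in $L^2$. Letting $\varepsilon\to0$ and then $R\to\infty$, we obtain
$$\int e^{-i\eta\cdot x}h_\varepsilon(x)^2dx=\int\hat h_\varepsilon(\xi+\eta)\,\overline{\hat h_\varepsilon(\xi)}\,\bar d\xi\to D\qquad\text{for every }\eta .$$

By Lévy's continuity theorem, $h_\varepsilon^2dx\to D\delta_0$ weakly. This concentration forces $h_\varepsilon\to0$ weakly in $L^2$. By (10),
$$\varepsilon^{-\alpha}J^{-1/2}\mu_\varepsilon\rightsquigarrow(0,D\delta_0),$$
and Theorem 1(a) applies. ∎

**Proof of Corollary 4.** For $|k|<\alpha$ we have $\partial^k\delta_0\in\mathcal H^{-s}$ and $(\partial^k\delta_0)_\varepsilon=\varepsilon^{|k|}\partial^k\delta_\lambda$. So $\mu\in\mathcal H^{-s}$, and the expansion holds by linearity. The case $\mu=0$ is trivial.

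Let $q$ be the largest integer strictly below $\alpha$. Then $\hat\mu(\xi)=\int e_q(x\cdot\xi)f(dx)$, where
$$e_q(y)=e^{-iy}-\sum_{j=0}^q\frac{(-iy)^j}{j!},\qquad|e_q(y)|\le C\min(|y|^q,|y|^{q+1}).$$

If $q<\alpha<q+1$, then $\int|e_q(x\cdot\xi)|^2|\xi|^{-d-2\alpha}d\xi=C|x|^{2\alpha}$ with $C<\infty$. Minkowski's inequality gives $\mathcal E(\mu)^{1/2}\le C\int|x|^\alpha|f|(dx)$, and Theorem 2(a) applies.

If $\alpha=q+1$, dominated convergence gives (2) with $\beta=\alpha$, $\ell=1$ and the stated $\psi$. Theorem 3(ii) then applies. ∎

## References

1. N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.
2. R. Catellier, M. Gubinelli, Averaging along irregular curves and regularisation of ODEs, *Stochastic Process. Appl.* 126 (2016).
3. P. Gérard, Microlocal defect measures, *Comm. Partial Differential Equations* 16 (1991).
4. M. Hong, Exact convergence rates to derivatives of local time for some self-similar Gaussian processes, arXiv:2407.05514.
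5. M. Hong, H. Liu, F. Xu, Limit theorems for additive functionals of some self-similar Gaussian processes, *Ann. Appl. Probab.* 34 (2024), 5462–5497; arXiv:2305.13146.
6. M. Hong, Q. Yu, Fractional derivatives of local times for some Gaussian processes, arXiv:2404.09800.
7. Y. Hu, D. Nualart, F. Xu, Central limit theorem for an additive functional of the fractional Brownian motion, *Ann. Probab.* 42 (2014), 168–203.
8. A. Jaramillo, I. Nourdin, D. Nualart, G. Peccati, Limit theorems for additive functionals of the fractional Brownian motion, *Ann. Probab.* 51 (2023); arXiv:2107.14294.
9. H. Liu, Functional limit theorems for some self-similar Gaussian processes in critical and subcritical cases. (Cited from memory and not used in any proof.)
10. D. Nualart, F. Xu, Central limit theorem for an additive functional of the fractional Brownian motion II, *Electron. Commun. Probab.* 18 (2013).
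11. G. Papanicolaou, D. Stroock, S. R. S. Varadhan, Martingale approach to some limit theorems, Duke Univ. Math. Ser. III, 1977.
12. L. Tartar, H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations, *Proc. Roy. Soc. Edinburgh Sect. A* 115 (1990).
13. M. Yor, Le drap brownien comme limite en loi de temps locaux linéaires, *Séminaire de Probabilités XVII*, Lecture Notes in Math. 986, 1983.
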